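\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{All consistent scoring functions for Huber functionals\\ and other minimizers of convex loss}
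\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Taggart characterized the scoring functions that are consistent for a Huber functional of a real quantity, assuming differentiability in the forecast. We remove every regularity assumption from that theorem, and solve the same problem for the minimizer of any convex loss of polynomial growth in any dimension. Such a loss splits into blocks. The quadratic block contributes a Bregman function, each remaining one-dimensional block contributes a family indexed by a monotone function, and each indecomposable block of higher dimension contributes only a multiple of itself. There are no other consistent scoring functions, not even nonmeasurable ones. In particular, in two or more dimensions, Huber loss is the only consistent scoring function for the spatial Huber mean, up to scale. The corresponding statement holds for geometric quantiles and for $L^p$ means with $p\neq2$. Rankings of forecasts of these functionals therefore do not depend on the choice of consistent scoring function. An example shows that the growth condition cannot be omitted.
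\vspace{10pt}

\noindent\textbf{Keywords:} Consistent scoring function; Elicitability; Forecast ranking; Geometric quantile; Huber loss; Osband's principle; Spatial median.
\end{abstract}

\section{Introduction}\label{s:intro}

A point forecast summarizes a predictive distribution by one number or one vector. Once the summary has been specified as a statistical functional, the forecast should be judged by a scoring function that is \textit{consistent} for that functional, so that reporting the requested value minimizes the expected score \citep{gneiting2011}. Familiar functionals have many consistent scoring functions. Those for the mean are indexed by convex functions \citep{savage1971}, and those for a quantile by monotone functions \citep{thomson1979}. Different members of one family can rank the same forecasters differently \citep{ehm2016}, so it matters what the whole family is.

\cite{taggart2022} studied this question for the minimizers of asymmetric versions of the loss
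\[
h_a(u)=\begin{cases}\frac12u^2,&|u|\le a,\\ a|u|-\frac12a^2,&|u|>a,\end{cases}
\]
of \cite{huber1964}, and named them \textit{Huber functionals}. His main theorem exhibits a family of consistent scoring functions indexed by convex functions. It also shows that this family contains every consistent scoring function that is \textit{regular}: measurable in the observation, continuous in the forecast, and continuously differentiable in the forecast off the diagonal. Regularity is a real restriction, since it excludes even the elementary scores that describe simple decision problems.

This paper strengthens that theorem in two stages. First, we find all consistent scoring functions for a Huber functional on an arbitrary interval, with no regularity assumed and with consistency tested only on two-point distributions (Theorem~\ref{th:interval}). Second, we find all consistent scoring functions for the minimizer of an arbitrary convex loss $\rho$ of polynomial growth on $\R^d$, smooth or not (Theorem~\ref{th:main}). This is the main result. The answer depends on how $\rho$ splits into a sum of losses on complementary subspaces. If $d\ge2$ and $\rho$ does not split, then the only consistent scoring functions are the multiples of $\rho(x-y)$ (Corollary~\ref{cor:rigid}). This applies to Huber loss of the Euclidean length of the error, to the spatial median, and to the other examples of Section~\ref{s:functionals}. Consequences for mixture representations and forecast rankings are drawn in Section~\ref{s:mixture}.

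Characterizations without differentiability are known for probabilities of binary events \citep{schervish1989,pruss2026} and for expectations \citep{abernethy2012,frongillo2015}. For continuous real-valued functionals, \cite{lambert2013} and \cite{steinwart2014} give integral representations under regularity conditions on the score, such as local Lipschitz continuity. \cite{jordan2019} show that mixtures of elementary scores are consistent for any functional with a monotone identification function, which covers the essential part of sufficiency in Theorem~\ref{th:interval}. For vector-valued functionals the standard tool is the principle of \cite{osband1985} in the form given by \cite{fissler2016}. It requires smoothness, and current applications inherit that requirement (e.g.\ \citealp{kim2026}). Uniqueness of a consistent scoring function has been obtained by imposing extra properties, such as translation invariance \citep{fissler2019}. The closest precedent we know for uniqueness from consistency is due to \cite{navas2026}. He shows that, within the regularity class of Osband's principle, curvature makes squared distance essentially the only consistent loss for the Fisher--Rao Fr\'echet mean on the probability simplex. Our result concerns different functionals, holds in flat space, and needs no regularity class.

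Section~\ref{s:conclusion} summarizes the results and their limits. The proofs are collected in the appendix.

\section{The use of Huber loss for vector-valued forecasts}\label{s:motivation}

Consider a forecast $x\in\R^2$ of a horizontal wind vector $y$. Huber loss can be applied to each component of the error, giving $h_a(x_1-y_1)+h_a(x_2-y_2)$, or to its length, giving $h_a(|x-y|)$. The first choice asks for the pair of marginal Huber means. The second asks for a rotation-equivariant functional, the \textit{spatial Huber mean}. The two losses agree for small errors.

They nevertheless leave an evaluator very different amounts of freedom. Take $a=3$. The pair of marginal Huber means is also elicited by the weighted score
\[
\sum_{j=1}^2\int_{y_j}^{x_j}h_3'(\theta-y_j)\,w(\theta)\,\dd\theta,\qquad w(\theta)=1+9\cdot\one_{\{\theta>0\}},
\]
and Table~\ref{tab:wind} shows that the weighting can reverse a ranking. One might look for a similar weighted score for the spatial Huber mean, perhaps to emphasize hazardous winds. Corollary~\ref{cor:rigid} shows that there is none.

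\begin{table}[h]
\centering
\caption{Scores of two forecasts when $y=(0,0)$ and $a=3$.}
\label{tab:wind}
\begin{tabular}{|r||r|r|r|}
\hline
forecast & spatial & componentwise & weighted componentwise\\ \hline
$(1,0)$ & 0.5 & 0.5 & 5\\
$(-2,0)$ & 2 & 2 & 2\\ \hline
\end{tabular}
\end{table}

\section{Convex losses and their functionals}\label{s:functionals}

We write $\ip{\cdot}{\cdot}$ and $|\cdot|$ for the Euclidean inner product and norm, $t_+$ for $\max(t,0)$, and $\E_F$ for expectation when $Y$ has distribution $F$. The class of distributions supported on at most $k$ points of a set $I$ is $\D_k(I)$. A convex function $f$ has subdifferential $\partial f(u)$ at $u$ and directional derivative $f'(u;v)=\max_{p\in\partial f(u)}\ip vp$.

\begin{definition}
A \textit{convex loss} is a convex function $\rho:\R^d\to[0,\infty)$ that vanishes at the origin and nowhere else. It has \textit{polynomial growth} if $\rho(u)\le C(1+|u|)^k$ for some $C$ and $k$. Let $\F_\rho$ be the class of distributions $F$ under which $\rho(x-Y)-\rho(-Y)$ is integrable for every $x$. The functional $\T_\rho$ is defined on $\F_\rho$ by
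\[
\T_\rho(F)=\operatorname*{arg\,min}_{x\in\R^d}\E_F[\rho(x-Y)-\rho(-Y)].
\]
\end{definition}

By convexity there is $c>0$ with $\rho(u)\ge c|u|$ whenever $|u|\ge1$. Hence the range of $\partial\rho$ contains a neighborhood of $0$, and $\T_\rho(F)$ is a nonempty compact convex set. If $\rho$ is Lipschitz then $\F_\rho$ contains every distribution. A point $x$ lies in $\T_\rho(F)$ if and only if $\E_F\rho'(x-Y;v)\ge0$ for all $v$. For a finitely supported $F=\sum_iw_i\delta_{y^i}$ this says that
\begin{equation}\label{eq:foc}
\sum_iw_ip^i=0\quad\text{for some }p^i\in\partial\rho(x-y^i).
\end{equation}

\begin{example}
Let $d=1$, $\alpha\in(0,1)$, $a,b>0$ and $\kappa_{a,b}(u)=\max(\min(u,b),-a)$. The generalized Huber loss $h^\alpha_{a,b}$ is the convex loss with derivative $|\one_{\{u\ge0\}}-\alpha|\kappa_{a,b}(u)$. Its functional is the Huber functional $\mathrm H^\alpha_{a,b}$ of \cite{taggart2022}. The losses $|\one_{\{u\ge0\}}-\alpha||u|^p$ give the $\alpha$-quantile when $p=1$ and the $\alpha$-expectile when $p=2$.
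\end{example}

\begin{example}\label{ex:multi}
Let $d\ge2$. The loss $h_a(|u|)$ gives the spatial Huber mean. The loss $|u|^p$, with $p\ge1$ and $p\ne2$, gives the $L^p$ mean, which is the spatial median when $p=1$. For $0<|v|<1$, the loss $|u|-\ip vu$ gives a geometric quantile \citep{chaudhuri1996} and the loss $|u|(|u|-\ip vu)$ gives a geometric expectile \citep{herrmann2018}. See \cite{konen2022} for a wider class of this kind.
\end{example}

\begin{definition}
A convex loss $\rho$ is \textit{decomposable} if $\R^d=E\oplus E'$ for nonzero subspaces $E$ and $E'$, not necessarily orthogonal, such that $\rho(u+u')=\rho(u)+\rho(u')$ for all $u\in E$ and $u'\in E'$. Otherwise it is \textit{indecomposable}.
\end{definition}

\begin{proposition}\label{prop:indec}
Suppose that $d\ge2$. A convex loss $\rho$ on $\R^d$ is indecomposable if either of the following holds.
\begin{enumerate}
\item It is a function of $|u|$, but is not a multiple of $|u|^2$.
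\item It is of class $C^2$ outside a compact set, but not on all of $\R^d$.
\end{enumerate}
\end{proposition}

Every loss in Example~\ref{ex:multi} meets one of these conditions.

Any convex loss can be split repeatedly until all its summands are indecomposable. Collect the summands that are quadratic forms into one. After a linear change of variables, we then have $\R^d=\R^{d_0}\times\dots\times\R^{d_m}$ and
\begin{equation}\label{eq:normal}
\rho(u)=\tfrac12|u_0|^2+\sum_{j=1}^m\rho_j(u_j),\qquad u_j\in\R^{d_j},
\end{equation}
where $\rho_1,\dots,\rho_m$ are indecomposable and none is a quadratic form. Either $d_0$ or $m$ may be zero. We call (\ref{eq:normal}) a \textit{normal form}, set $\rho_0(u_0)=\frac12|u_0|^2$, and write
\[
J_1=\{j\ge1:d_j=1\},\qquad J_2=\{j\ge1:d_j\ge2\}.
\]
A subscript $j$ on a vector denotes its $j$th block. For $j\in J_1$, the corresponding unit vector is $e_j$.

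\section{Scoring functions, consistency and elicitability}\label{s:scoring}

\subsection{Scoring functions}

Let $I$ be either a nondegenerate interval or $\R^d$. We use the conventions of \cite{gneiting2011}.

\begin{definition}\label{def:score}
A \textit{scoring function} is any function $S:I\times I\to[0,\infty)$ with $S(y,y)=0$ for all $y$. It is \textit{consistent} for a functional $\T$ relative to a class $\F$ if, for all $F\in\F$, $t\in\T(F)$ and $x\in I$,
\begin{equation}\label{eq:consistent}
\E_FS(t,Y)\le\E_FS(x,Y)<\infty.
\end{equation}
It is \textit{strictly consistent} if, in addition, equality forces $x\in\T(F)$. A functional that has a strictly consistent scoring function is \textit{elicitable} relative to $\F$.
\end{definition}

For finitely supported $F$ the expectations are finite sums, so no measurability is involved. The normalization of $S$ does not limit our classifications: a real-valued function that satisfies (\ref{eq:consistent}) for $\T_\rho$ on $\D_k(I)$ becomes a scoring function when $S(y,y)$ is subtracted.

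\subsection{Consistency and elicitability on an interval}

Let $\rho$ be a differentiable convex loss on $\R$, and put $\psi=\rho'$. For a nondecreasing $g:I\to\R$, define the Riemann--Stieltjes integral
\begin{equation}\label{eq:Sg1}
S_g(x,y)=\int_y^x\psi(\theta-y)\,\dd g(\theta),
\end{equation}
with the usual sign convention when $x<y$. It exists because $\psi$ is continuous. If $\rho=h^\alpha_{a,b}$ and $\phi$ is an indefinite integral of $g$, then integration by parts gives the form found by \cite{taggart2022}:
\[
S_g(x,y)=|\one_{\{x\ge y\}}-\alpha|\big(\phi(y)-\phi(y+\kappa_{a,b}(x-y))+\kappa_{a,b}(x-y)g(x)\big).
\]
Call $r:I\times I\to[0,\infty)$ an \textit{endpoint penalty} if $r(x,y)=0$ unless $x$ is an endpoint of $I$ and $y\ne x$. On an open interval the only endpoint penalty is $0$.

\begin{theorem}\label{th:interval}
Suppose that $I$ is a nondegenerate interval and that $\rho$ is a differentiable convex loss on $\R$, such as $h^\alpha_{a,b}$.
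\begin{enumerate}
\item If $\psi$ is bounded, then $\T_\rho$ is elicitable relative to the class of all distributions on $I$, by a bounded scoring function.
\item If $g:I\to\R$ is nondecreasing and $r$ is an endpoint penalty, then $S_g+r$ is consistent for $\T_\rho$ relative to those $F\in\F_\rho$ on $I$ under which its expected values exist and are finite. It is strictly consistent if $g$ is strictly increasing. Otherwise strictness fails for some point mass.
\item Every scoring function that is consistent for $\T_\rho$ relative to $\D_2(I)$ equals $S_g+r$ for some such $g$ and $r$.
\end{enumerate}
\end{theorem}

Compared with \citet[Theorem~4.5]{taggart2022}, part (3) drops regularity and uses only two-point distributions. Part (1) drops the first moment condition for $I=\R$ by taking $g$ bounded, a device that is standard for quantiles.

\subsection{Consistency and elicitability in any dimension}

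Now let $\rho$ be any convex loss on $\R^d$ in normal form. For $j\in J_1$, let the measures $\nu_j^+$ and $\nu_j^-$ be the distributional second derivatives of the convex functions $\rho_j(\max(\cdot,0))$ and $\rho_j(\min(\cdot,0))$.

\begin{definition}\label{def:generator}
A \textit{potential} is a function
\[
\phi(x)=\sum_{j=0}^m\phi_j(x_j),
\]
where each $\phi_j:\R^{d_j}\to\R$ is convex, and $\phi_j(x_j)=\frac12c_j|x_j|^2$ with $c_j\ge0$ when $j\in J_2$. A \textit{generator} for $\rho$ is a map $g:\R^d\to\R^d$ such that
\begin{enumerate}
\item[(i)] for some potential $\phi$, we have $g(x)\in\partial\phi(x)$ at every $x$;
\item[(ii)] if $j\in J_1$ and $\rho_j$ is not everywhere differentiable, then $g_j(x)$ depends only on $x_j$.
\end{enumerate}
The scoring function generated by $g$ is $S_g=\sum_{j=0}^mS_j$, where
\begin{align*}
S_0(x,y)&=\phi_0(y_0)-\phi_0(x_0)+\ip{g_0(x)}{x_0-y_0},\\
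S_j(x,y)&=\int\big(g_j(x)-g_j(y+te_j)\big)_+\,\nu_j^+(\dd t)+\int\big(g_j(y+te_j)-g_j(x)\big)_+\,\nu_j^-(\dd t),&&j\in J_1,\\
S_j(x,y)&=c_j\,\rho_j(x_j-y_j),&&j\in J_2.
\end{align*}
\end{definition}

The first line is a Bregman function. When $d=1$, the second line equals (\ref{eq:Sg1}) if $\rho$ is differentiable. For the $\alpha$-quantile, $\nu^+=(1-\alpha)\delta_0$ and $\nu^-=\alpha\delta_0$, and it equals the familiar $|\one_{\{x\ge y\}}-\alpha||g(x)-g(y)|$. The third line has no free function at all.

\begin{theorem}\label{th:main}
Suppose that $\rho$ is a convex loss on $\R^d$ in normal form.
\begin{enumerate}
\item If $g$ is a generator with potential $\phi$, then $S_g$ is a scoring function. It is consistent for $\T_\rho$ relative to those $F\in\F_\rho$ under which its expected values are finite. It is strictly consistent if $\phi$ is strictly convex. Otherwise strictness fails for some point mass.
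\item Suppose that $\rho$ has polynomial growth. If $S$ is any scoring function that is consistent for $\T_\rho$ relative to $\D_{d+1}(\R^d)$, then there is a generator $g$ such that $S(x,y)=S_g(x,y)$ for all $x$ and $y$.
\end{enumerate}
\end{theorem}

The proof of part (2) replaces the derivative in Osband's principle by a Lagrange multiplier attached to each pair of forecasts. The same multipliers serve for a smoothed loss, for which they can be computed. They are then summed along segments to recover the original score at every point. The idea of using increments in place of derivatives was suggested, in another setting, by \cite{fissler2021}.

An indecomposable loss with $d\ge2$ has a single block, which belongs to $J_2$. This gives the following.

\begin{corollary}\label{cor:rigid}
Suppose that $d\ge2$ and that $\rho$ is an indecomposable convex loss of polynomial growth, such as any loss in Example~\ref{ex:multi}. A scoring function $S$ is consistent for $\T_\rho$ relative to $\D_{d+1}(\R^d)$ if and only if $S(x,y)=c\,\rho(x-y)$ for some constant $c\ge0$.
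\end{corollary}

Both $d\ge2$ and indecomposability are needed. When $d=1$ there is a free function, and the summands of a decomposable loss may be weighted differently.

The corollary also shows that Theorem~\ref{th:interval}(1) does not extend to the spatial Huber mean. That functional is defined for every distribution, but it has no bounded strictly consistent scoring function. In the sense of Definition~\ref{def:score}, it is elicitable relative to a class containing $\D_{d+1}(\R^d)$ exactly when every member of the class has a finite first moment. (If negative scores are allowed, $\rho(x-y)-\rho(-y)$ can be used without a moment condition, but it is still unbounded.)

\begin{example}\label{ex:growth}
The growth condition cannot be omitted from Theorem~\ref{th:main}(2) or Corollary~\ref{cor:rigid}. On $\R^2$, take
\[
\rho(u)=e^{u_1}+e^{u_2}+e^{-u_1-u_2}-3.
\]
If a mixed directional derivative $\partial_v\partial_w\rho$ vanishes identically, then each of the linear forms $u_1$, $u_2$ and $u_1+u_2$ vanishes at $v$ or at $w$. So $v=0$ or $w=0$, and $\rho$ is indecomposable. For compactly supported $F$ and $x\in\T_\rho(F)$, the first-order condition in $x_1$ reads $e^{2x_1+x_2}=\E_Fe^{Y_1+Y_2}/\E_Fe^{-Y_1}$. This ratio is the minimizer of $z\mapsto\E_F[e^{-Y_1}(z-e^{2Y_1+Y_2})^2]$. Therefore
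\[
S(x,y)=\rho(x-y)+e^{-y_1}\big(e^{2x_1+x_2}-e^{2y_1+y_2}\big)^2
\]
is strictly consistent relative to such distributions. It is not a multiple of $\rho(x-y)$.
\end{example}

\section{Mixture representations and forecast rankings}\label{s:mixture}

\subsection{Mixture representations}

The mixture representations of \cite{ehm2016} and \cite{taggart2022} apply to scoring functions that are already in standard form, with $g$ left-continuous. Theorem~\ref{th:interval} yields a representation of every consistent scoring function. It uses two kinds of elementary score,
\[
S^-_\theta(x,y)=(\one_{\{\theta<x\}}-\one_{\{\theta<y\}})\,\psi(\theta-y),\qquad
S^+_\theta(x,y)=(\one_{\{\theta\le x\}}-\one_{\{\theta\le y\}})\,\psi(\theta-y).
\]
They measure the regret of users who act when $x>\theta$ and when $x\ge\theta$, respectively. For Huber functionals, $S^-_\theta$ is Taggart's elementary score, while $S^+_\theta$ is the version used by \cite{jordan2019}.

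\begin{corollary}\label{cor:mixture}
Suppose that $I$ is an open interval and that $\rho$ is a differentiable convex loss on $\R$. Every scoring function $S$ that is consistent for $\T_\rho$ relative to $\D_2(I)$ satisfies
\[
S(x,y)=\int_IS^-_\theta(x,y)\,M^-(\dd\theta)+\int_IS^+_\theta(x,y)\,M^+(\dd\theta),\qquad x,y\in I,
\]
for a unique pair of locally finite nonnegative measures with $M^+$ purely atomic.
\end{corollary}

\subsection{Ranking of forecasts}

One forecast system \textit{dominates} another on a data set if its mean score is no larger under every consistent scoring function. For a Huber functional on $\R$, this is checked with a Murphy diagram, which plots the mean of $S^-_\theta$ against $\theta$. Since $S^+_\theta$ is the pointwise limit of $S^-_{\theta'}$ as $\theta'\uparrow\theta$, Corollary~\ref{cor:mixture} shows that the check covers all consistent scoring functions, regular or not.

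For the functionals of Corollary~\ref{cor:rigid} no diagram is needed. The system with the smaller mean value of $\rho(x-y)$ dominates, so any two systems are comparable. The test statistic of \cite{diebold1995} is scale invariant, and so takes the same value for every nonzero consistent scoring function. \cite{navas2026} draws the analogous conclusion about rankings on the simplex. The price is that no consistent scoring function for these functionals can emphasize a chosen region of outcomes.

\section{Conclusion}\label{s:conclusion}

We have determined every consistent scoring function for a Huber functional on an interval, and for the minimizer of any convex loss of polynomial growth on $\R^d$. Free functions appear only in the quadratic and one-dimensional blocks of the loss. For a vector quantity, the choice between marginal and spatial Huber means is therefore also a choice about evaluation. Marginal Huber means allow decision thresholds to be weighted, while the spatial Huber mean fixes the ranking of forecasts.

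When $d\ge2$, our classification concerns forecasts and observations that range over all of $\R^d$. Smaller domains can behave differently. For instance, on a convex set of diameter at most $a$ the spatial Huber mean is the mean, and all Bregman functions are consistent. We have not classified the consistent scoring functions on general domains, or for losses of faster than polynomial growth.

\appendix

\section{Proofs}

We use three facts about real-valued convex functions on an open convex set \citep[Theorems~25.5, 24.7 and 24.5]{rockafellar1970}. They are differentiable almost everywhere. Their subgradients are locally bounded. If $f_n\to f$ pointwise, $x^n\to x$, $p^n\in\partial f_n(x^n)$ and $f$ is differentiable at $x$, then $p^n\to\nabla f(x)$. We also note that $\rho$ splits along $E\oplus E'$ if and only if $\partial_v\partial_w\rho=0$ as a distribution for all $v\in E$ and $w\in E'$, as one sees by mollifying.

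\begin{proof}[Proof of Proposition~\ref{prop:indec}]
Suppose that $\rho$ splits along $E\oplus E'$.

If $\rho$ is radial, then so is its convolution with a radial mollifier. Write this convolution as $k(|u|^2)$. For nonzero $v\in E$ and $w\in E'$, and $u\ne0$,
\[
4k''(|u|^2)\ip vu\ip wu+2k'(|u|^2)\ip vw=0.
\]
On each sphere about the origin, $\ip vu\ip wu$ takes both zero and nonzero values. So $k''=0$. Shrinking the mollifier shows that $\rho$ is a multiple of $|u|^2$.

If $\rho$ is $C^2$ outside a compact set, choose $u'\in E'$ so that $E+u'$ misses that set. Then the restriction of $\rho$ to $E$ is $C^2$. The same holds for $E'$, so $\rho$ is $C^2$ everywhere.
\end{proof}

\begin{lemma}\label{lem:multiplier}
Let $Z$ be a set, and let $P:Z\to\R^d$ be such that every vector is a nonnegative combination of values of $P$. Suppose that $f:Z\to\R$ satisfies $\sum_{i=0}^dw_if(z^i)\ge0$ whenever $w_i\ge0$ and $\sum_{i=0}^dw_iP(z^i)=0$. Then $f\ge\ip\lambda P$ on $Z$ for some $\lambda\in\R^d$.
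\end{lemma}

\begin{proof}
The hypothesis extends to sums of any finite length, because each vertex of the polytope $\{w\ge0:\sum w_i=1,\ \sum w_iP(z^i)=0\}$ has at most $d+1$ nonzero entries. Put
\[
\sigma(v)=\inf\Big\{\sum w_if(z^i):w_i\ge0,\ \sum w_iP(z^i)=v\Big\},
\]
the infimum being over finite sums. Then $\sigma(v)<\infty$, and adding a fixed representation of $-v$ shows that $\sigma(v)>-\infty$. The function $\sigma$ is sublinear, so it dominates a linear form $\ip\lambda\cdot$. Finally, $f(z)\ge\sigma(P(z))$.
\end{proof}

Suppose that $S$ is consistent for $\T_\rho$ relative to $\D_{d+1}(I)$, and that $x$ and $x'$ are interior points of $I$. Apply the lemma with
\[
Z=\{(y,p):y\in I,\ p\in\partial\rho(x-y)\},\quad P(y,p)=p,\quad f(y,p)=S(x',y)-S(x,y).
\]
Its hypothesis holds by (\ref{eq:foc}). We obtain a \textit{multiplier} $\lambda(x,x')\in\R^d$ such that
\begin{equation}\label{eq:mult}
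S(x',y)-S(x,y)\ge\ip{\lambda(x,x')}{p}\qquad\text{for all }y\in I,\ p\in\partial\rho(x-y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:interval}]
The function $\psi$ is continuous and nondecreasing, and $\psi(u)$ has the same sign as $u$. The set $\T_\rho(F)$ consists of the zeros of $\E_F\psi(\cdot-Y)$. It lies in $I$, and it contains an endpoint $e$ of $I$ only if $F=\delta_e$.

For part (2), let $t\in\T_\rho(F)$. Then $\E_Fr(t,Y)=0$, so it is enough to consider $S_g$. Monotonicity of $\psi$ gives
\[
S_g(x,y)-S_g(z,y)=\int_z^x\psi(\theta-y)\,\dd g(\theta)\ge(g(x)-g(z))\,\psi(z-y).
\]
Taking expectations with $z=t$ proves consistency. If $g$ is strictly increasing and $x\notin\T_\rho(F)$, take $z$ strictly between $x$ and the nearest point of $\T_\rho(F)$. Then $\E_FS_g(x,Y)>\E_FS_g(z,Y)\ge\E_FS_g(t,Y)$. If $g$ is not strictly increasing, it is constant on an open subinterval, and the score vanishes for all $x$ and $y$ in that subinterval. Part (1) follows with $g=\arctan$ and $r=0$.

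For part (3), fix a compact interval $K$ in the interior $I^\circ$ of $I$. Choose $y_-\in I$ to the left of $K$ and $y_+\in I$ to its right. For $x<x'$ in $K$, put $\lambda=\lambda(x,x')$ and $\mu=-\lambda(x',x)$. By (\ref{eq:mult}),
\begin{equation}\label{eq:sandwich1}
\lambda\,\psi(x-y)\le S(x',y)-S(x,y)\le\mu\,\psi(x'-y),\qquad y\in I.
\end{equation}
The choices $y=x$ and $y=x'$ give $\mu\ge0$ and $\lambda\ge0$. So $G=S(\cdot,y_-)$ is nondecreasing on $K$, as is
\[
g(x)=\int_{\min K}^x\frac{\dd G(\theta)}{\psi(\theta-y_-)}.
\]
Let $\eps>0$. If $x'-x$ is small enough, uniformly in $K$, then (\ref{eq:sandwich1}) at $y_+$ and at $y_-$ gives
\[
\mu\le(1+\eps)\lambda,\qquad(1+\eps)^{-1}\lambda\le g(x')-g(x)\le(1+\eps)\mu.
\]
Thus $\lambda$ and $\mu$ are both within a factor $(1+\eps)^2$ of $g(x')-g(x)$. Summing (\ref{eq:sandwich1}) over finer and finer partitions yields
\begin{equation}\label{eq:interior}
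S(x',y)-S(x,y)=\int_x^{x'}\psi(\theta-y)\,\dd g(\theta)
\end{equation}
for all $x,x'\in K$ and $y\in I$. This identity, for any one $y$ to the left of $K$, determines $g$ on $K$ up to a constant. Exhausting $I^\circ$ by compact intervals, we obtain one nondecreasing $g$ for which (\ref{eq:interior}) holds whenever $x,x'\in I^\circ$. In particular, $S=S_g$ on $I^\circ\times I^\circ$.

Suppose that $I$ has a least element $e$, and let $e<t<y$ with $y\in I$. There is a unique $w\in(0,1)$ such that $t\in\T_\rho((1-w)\delta_e+w\delta_y)$, and $w\to0$ as $t\downarrow e$. Comparing the forecasts $t$ and $e$ gives
\[
(1-w)S(t,e)+wS(t,y)\le wS(e,y).
\]
Hence $S(t,y)\le S(e,y)$, and $S(t,e)\to0$ as $t\downarrow e$. For $y\in I^\circ$ and $t<s<y$, we have $S(t,y)\ge|\psi(s-y)|(g(s)-g(t))$. So $g$ has a finite limit at $e$, which we take as $g(e)$. A greatest element of $I$ is treated in the same way. When $y$ is an endpoint, letting $x\to y$ in (\ref{eq:interior}) gives $S(x',y)=S_g(x',y)$. Thus $S=S_g$ on $I^\circ\times I$. Finally, $S(e,y)\ge\lim_{t\downarrow e}S(t,y)=S_g(e,y)$ for $y>e$, and likewise at a greatest element. So $S-S_g$ is an endpoint penalty.
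\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
We first show that each block satisfies
\begin{equation}\label{eq:block}
S_j(x',y)-S_j(x,y)\ge\ip{g_j(x')-g_j(x)}{p_j},\qquad p_j\in\partial\rho_j(x_j-y_j).
\end{equation}
For $j=0$, the left side minus the right is $\phi_0(x_0)-\phi_0(x_0')+\ip{g_0(x')}{x_0'-x_0}\ge0$. For $j\in J_2$, we have $g_j(x)=c_jx_j$, and (\ref{eq:block}) is the subgradient inequality for $\rho_j$.

For $j\in J_1$, put $u=x_j-y_j$, $q=g_j(x)$, $q'=g_j(x')$ and $\bar g(t)=g_j(y+te_j)$. The function $\bar g$ is nondecreasing, with $\bar g(t)\le q$ for $t<u$ and $\bar g(t)\ge q$ for $t>u$. By condition (ii), either $\bar g(u)=q$ or the measures $\nu_j^\pm$ have no atoms. It follows that $S_j$ is finite and that it vanishes when $x_j=y_j$. It is also a Borel function of $y_j$ alone, since in the atomless case $\bar g(t)$ may be replaced by a one-sided derivative of $\phi_j$ at $y_j+t$. Now $(q'-\bar g)_+-(q-\bar g)_+$ is at least $q'-q$ where $\bar g\le q$, and at least $0$ where $\bar g\ge q$. Similarly, $(\bar g-q')_+-(\bar g-q)_+$ is at least $0$ where $\bar g\le q$, and at least $q-q'$ where $\bar g\ge q$. Integrating gives (\ref{eq:block}) for
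\[
p_j=\nu_j^+((-\infty,u))-\nu_j^-([u,\infty))\quad\text{and for}\quad p_j=\nu_j^+((-\infty,u])-\nu_j^-((u,\infty)).
\]
These are the two one-sided derivatives of $\rho_j$ at $u$, so (\ref{eq:block}) holds in general.

Each $S_j$ is nonnegative and vanishes when $x_j=y_j$, so $S_g$ is a scoring function. The set $\T_\rho(F)$ is the product of the sets $\T_{\rho_j}(F_j)$, where $F_j$ is the distribution of $Y_j$. If $t\in\T_\rho(F)$, then (\ref{eq:block}) gives
\begin{equation}\label{eq:blockcons}
\E_F[S_j(x,Y)-S_j(t,Y)]\ge\E_F\,\rho_j'\big(t_j-Y_j;\,g_j(x)-g_j(t)\big)\ge0,
\end{equation}
which proves consistency.

Suppose that $\phi$ is strictly convex and $x_j\notin\T_{\rho_j}(F_j)$. We check that the left side of (\ref{eq:blockcons}) is positive. For $j=0$, it equals $\phi_0(t_0)-\phi_0(x_0)+\ip{g_0(x)}{x_0-t_0}>0$. For $j\in J_2$, it is positive because $c_j>0$. For $j\in J_1$, choose $z$ with $z_j$ strictly between $x_j$ and the nearest point of $\T_{\rho_j}(F_j)$. Then (\ref{eq:block}) gives $\E_F[S_j(x,Y)-S_j(z,Y)]>0$, and (\ref{eq:blockcons}) applies to $z$.

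If $\phi$ is not strictly convex, then some $\phi_j$ is affine on an open segment. Take distinct $x_j$ and $y_j$ in that segment, and let the other blocks of $x$ and $y$ agree. Then $S_g(x,y)=0$, so strictness fails for $\delta_y$.
\end{proof}

Write $\Delta g=g(x')-g(x)$. Summing (\ref{eq:block}) over $j$, and then exchanging $x$ and $x'$, gives
\begin{equation}\label{eq:K}
\ip{\Delta g}{p}\le S_g(x',y)-S_g(x,y)\le\ip{\Delta g}{p'},\qquad p\in\partial\rho(x-y),\ p'\in\partial\rho(x'-y).
\end{equation}
The next two lemmas prove the converse when both the loss and the score are smooth.

\begin{lemma}\label{lem:liouville}
Let $d\ge2$ and let $\rho$ be a $C^\infty$ convex loss of polynomial growth. If $\partial_v\rho$ is a linear combination of second partial derivatives of $\rho$ with constant real coefficients, then $v=0$.
\end{lemma}

\begin{proof}
Suppose that $v\ne0$. Choose linear coordinates $(t,w)\in\R\times\R^{d-1}$ in which $\partial_v=\partial_t$. The Fourier transform $\hat\rho$ is a tempered distribution, and $(i\xi_1+Q(\xi))\hat\rho=0$ for a real quadratic form $Q$. So $\hat\rho$ is supported in $\{\xi_1=0\}$. It has some finite order $k$, and therefore annihilates every test function that vanishes, with its derivatives up to order $k$, on that hyperplane \citep[Theorem~2.3.3]{hormander1990}. Hence $\xi_1^{k+1}\hat\rho=0$, that is, $\partial_t^{k+1}\rho=0$. We may thus write
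\[
\rho(t,w)=\sum_{l=0}^nf_l(w)\,t^l
\]
with smooth coefficients and $f_n\not\equiv0$. Since $\rho(t,w)\to\infty$ as $t\to\pm\infty$, the degree $n$ is even and positive.

The function $f_n=\lim_{t\to\infty}t^{-n}\rho(t,\cdot)$ is convex. It is bounded above, because $2\rho(t,w)\le\rho(2t,0)+\rho(0,2w)$. So $f_n$ is a nonzero constant. The convex functions $|t|^{1-n}(\rho(t,\cdot)-f_nt^n)$ converge to $\pm f_{n-1}$ as $t\to\pm\infty$, so $f_{n-1}$ is affine. Every second partial derivative of $\rho$ therefore has degree at most $n-2$ in $t$. But $\partial_t\rho$ has degree $n-1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\rho$ be a $C^\infty$ convex loss of polynomial growth in normal form, whose Hessian $D^2\rho(0)$ is the identity. Put $\psi=\nabla\rho$. Let $U:\R^d\times\R^d\to\R$ be $C^\infty$. Suppose that $x$ minimizes the finite sum $\sum w_iU(\cdot,y^i)$ whenever $w_i\ge0$ and $\sum w_i\psi(x-y^i)=0$. Then
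\[
U(x,y)=S_{\nabla\phi}(x,y)+U(y,y)
\]
for a smooth potential $\phi$ with $\phi(0)=0$ and $\nabla\phi(0)=0$.
\end{lemma}

\begin{proof}
We begin with Osband's principle and the symmetry of second derivatives, as in \citet[Theorem~3.2 and Corollary~3.3]{fissler2016}. Here $i$ and $l$ index scalar coordinates, and derivatives of $U$ act on $x$.

Apply Lemma~\ref{lem:multiplier} with $P=\psi(x-\cdot)$ and $f=\pm\partial_iU(x,\cdot)$. It places $\partial_iU(x,y)$ between two linear functions of $\psi(x-y)$. These coincide, because the range of $\psi$ contains a neighborhood of $0$. So
\[
\partial_iU(x,y)=\ip{a^i(x)}{\psi(x-y)}
\]
for some vectors $a^i(x)$. They are smooth in $x$, as we see by taking $y=x-u$ for $d$ values of $u$ such that the vectors $\psi(u)$ form a basis. Equality of mixed partial derivatives gives, for all $x$ and $u$,
\begin{equation}\label{eq:curl}
\ip{\partial_la^i(x)-\partial_ia^l(x)}{\psi(u)}=\ip{a^l(x)}{\partial_i\psi(u)}-\ip{a^i(x)}{\partial_l\psi(u)}.
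\end{equation}
For each fixed $x$, Lemma~\ref{lem:liouville} shows that $\partial_la^i(x)=\partial_ia^l(x)$. (This is trivial if $d=1$.) So the matrix $A(x)$ with columns $a^i(x)$ is a Jacobian. By (\ref{eq:curl}), $D^2\rho(u)A(x)$ is symmetric for all $x$ and $u$. Taking $u=0$ shows that $A(x)$ is symmetric. Hence $A=D^2\phi$ for a smooth $\phi$ with $\phi(0)=0$ and $\nabla\phi(0)=0$, and $A(x)$ commutes with every $D^2\rho(u)$. The Hessian of $U(\cdot,y)$ at its minimizer $y$ is $A(y)$, so $\phi$ is convex.

It remains to show that $\phi$ is a potential. Let $j\ge1$. If a proper nonzero subspace of $\R^{d_j}$ were invariant under all the symmetric matrices $D^2\rho_j(u_j)$, then $\rho_j$ would split along that subspace and its orthogonal complement. So there is no such subspace. The blocks of $A=A(x)$ satisfy
\[
D^2\rho_j(u_j)A_{jk}=A_{jk}D^2\rho_k(u_k).
\]
For $k\ne j$, setting $u_k=0$ shows that each column of $A_{jk}$ is fixed by every $D^2\rho_j(u_j)$. A nonzero column would force $d_j=1$ and $\rho_j''\equiv1$, whereas $\rho_j$ is not quadratic. So $A$ is block diagonal, and $\phi(x)=\sum_j\phi_j(x_j)$ with each $\phi_j$ and $\nabla\phi_j$ vanishing at $0$.

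For $k=j$, the eigenspaces of $A_{jj}$ are invariant under every $D^2\rho_j(u_j)$. So $D^2\phi_j(x_j)$ is a scalar $c_j(x_j)\ge0$ times the identity. If $d_j\ge2$, then for distinct coordinates $i$ and $l$ in this block,
\[
\partial_lc_j=\partial_l\partial_i\partial_i\phi_j=\partial_i(\partial_l\partial_i\phi_j)=0.
\]
Thus $c_j$ is constant, and $\phi$ is a potential. By (\ref{eq:K}), the gradient of $S_{\nabla\phi}(\cdot,y)$ at $x$ is $D^2\phi(x)\psi(x-y)$. This is also the gradient of $U(\cdot,y)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
Fix a multiplier $\lambda(x,x')$ satisfying (\ref{eq:mult}) for each pair $x,x'\in\R^d$. No measurability of this choice is needed.

\medskip\noindent\textit{Step 1: a smooth loss with the same multipliers.}
Let $\gamma$ be the standard Gaussian density and put $\psi^*=\nabla(\rho*\gamma)$. The subgradients of $\rho$ have polynomial growth, and so does $\psi^*$. Summing (\ref{eq:mult}) around a closed chain $x^0,\dots,x^n=x^0$ gives $\sum_i\ip{\lambda(x^i,x^{i+1})}{\nabla\rho(x^i-y)}\le0$ for almost every $y$. After convolution in $y$,
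\begin{equation}\label{eq:cycle}
\sum_{i=0}^{n-1}\ip{\lambda(x^i,x^{i+1})}{\psi^*(x^i-y)}\le0\qquad\text{for every }y.
\end{equation}
We now use the chain construction of \citet[Theorem~24.8]{rockafellar1970} and \cite{rochet1987}. Let $S^*(x,y)$ be the supremum of the sum in (\ref{eq:cycle}) over all finite chains with $x^0=0$ and $x^n=x$. Closing a chain and using (\ref{eq:cycle}) shows that
\[
\ip{\lambda(0,x)}{\psi^*(-y)}\le S^*(x,y)\le-\ip{\lambda(x,0)}{\psi^*(x-y)},
\]
and extending a chain by one link shows that
\begin{equation}\label{eq:multstar}
S^*(x',y)-S^*(x,y)\ge\ip{\lambda(x,x')}{\psi^*(x-y)}.
\end{equation}
So $S^*(x,\cdot)$ has polynomial growth. As a supremum of continuous functions, it is also Borel measurable.

The function $\bar\rho=\rho*\gamma*\gamma$ is smooth, convex, of polynomial growth and at least $\rho$. Its Hessian is everywhere positive definite, because $\partial_v^2\rho$ is a nonzero nonnegative measure for each $v\ne0$. Let $\bar u$ be its minimizer, and define
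\[
\tilde\rho(u)=\bar\rho(u+\bar u)-\bar\rho(\bar u),\qquad\tilde\psi=\nabla\tilde\rho,\qquad
\tilde S(x,y)=\int S^*(x,z)\,\gamma(y-\bar u-z)\,\dd z.
\]
Integrating (\ref{eq:multstar}) gives
\begin{equation}\label{eq:multtilde}
\tilde S(x',y)-\tilde S(x,y)\ge\ip{\lambda(x,x')}{\tilde\psi(x-y)}\qquad\text{for all }x,x',y.
\end{equation}
The convex loss $\tilde\rho$ equals $\frac12|u_0|^2+\sum_{j\ge1}\tilde\rho_j(u_j)$. Gaussian convolution is injective on tempered distributions. So a derivative of $\tilde\rho_j$ of order two or three vanishes identically only if the same derivative of $\rho_j$ does. It follows that each $\tilde\rho_j$ is indecomposable and not quadratic. Thus $\tilde\rho$ is in normal form, with the same blocks and the same potentials as $\rho$.

\medskip\noindent\textit{Step 2: the multipliers are bounded near the diagonal, and small almost everywhere on it.}
Fix $x^0$. By the inverse function theorem, $\tilde\psi$ maps neighborhoods of $0$ onto neighborhoods of $0$. So there are points $y^0,\dots,y^d$, a number $\delta>0$ and an open neighborhood $V$ of $x^0$ with the following property. For $x\in V$, the vectors $\tilde\psi(x-y^i)$ are the vertices of a simplex that contains the ball of radius $\delta$ about $0$.

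Let $w(x)\in\R^{d+1}$ be the barycentric coordinates of $0$ in this simplex. They are positive and smooth in $x$, and $\sum_iw_i(x)\tilde\psi(x-y^i)=0$. If $Dw(x)h=0$, then differentiating this identity gives $\sum_iw_i(x)D^2\tilde\rho(x-y^i)h=0$, so $h=0$. After shrinking $V$, the map $w$ is therefore a diffeomorphism onto a relatively open convex subset $W$ of the hyperplane $\sum w_i=1$.

Put $s(x)=(\tilde S(x,y^i))_{i=0}^d$. By (\ref{eq:multtilde}), for $x,x'\in V$,
\begin{equation}\label{eq:s}
\ip{w(x)}{s(x')-s(x)}\ge0\qquad\text{and}\qquad\delta\,|\lambda(x,x')|\le|s(x')-s(x)|.
\end{equation}
We argue as for proper scoring rules \citep{savage1971}. By the first inequality, the concave function $G(\omega)=\inf_{x'\in V}\ip{\omega}{s(x')}$ is finite on the open cone generated by $W$, and $s(x)$ is a supergradient of $G$ at $w(x)$. Since $G$ is positively homogeneous, it is differentiable at almost every point of $W$. So $s$ is locally bounded on $V$ and continuous at almost every point of $V$.

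Now use the second inequality in (\ref{eq:s}), and cover $\R^d$ by countably many such sets $V$. We find that $\lambda$ is bounded near each point $(z,z)$. Moreover, there is a null set $N$ such that $\lambda(x,x')\to0$ as $(x,x')\to(z,z)$ whenever $z\notin N$. By (\ref{eq:multstar}),
\[
|S^*(x,y)-S^*(z,y)|\le|\lambda(z,x)|\,|\psi^*(z-y)|+|\lambda(x,z)|\,|\psi^*(x-y)|.
\]
Hence $\tilde S$ and all its derivatives in $y$ are locally bounded on $\R^{2d}$, and they are jointly continuous at each $(z,y)$ with $z\notin N$.

\medskip\noindent\textit{Step 3: the form of $\tilde S$ outside a null set of forecasts.}
Make a linear change of variables within each block $j\ge1$, increasing when $j\in J_1$, so that $D^2\tilde\rho(0)$ is the identity. This preserves the family of functions $S_g$ and the conclusions of Step 2. The inequalities (\ref{eq:mult}) and (\ref{eq:multtilde}) still hold with common, linearly transformed, multipliers.

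Let $\eta_\eps$, $0<\eps\le1$, be standard nonnegative mollifiers with compact support. Define
\[
U_\eps(x,y)=\int\tilde S(x+z,y+z)\,\eta_\eps(z)\,\dd z=\int\tilde S(z,z+y-x)\,\eta_\eps(z-x)\,\dd z.
\]
By Step 2, these functions are smooth and locally bounded uniformly in $\eps$, and they converge to $\tilde S(x,y)$ whenever $x\notin N$. Translating $x$ and $y$ together does not change $\tilde\psi(x-y)$. So by (\ref{eq:multtilde}), $U_\eps$ satisfies the hypothesis of Lemma~\ref{lem:smooth} for $\tilde\rho$. Writing $\tilde S_g$ for the scores generated from $\tilde\rho$, we obtain normalized smooth potentials $\phi^\eps$ with
\[
U_\eps(x,y)=\tilde S_{\nabla\phi^\eps}(x,y)+U_\eps(y,y).
\]
By (\ref{eq:K}), $\ip{\nabla\phi^\eps(x)}{\tilde\psi(-y)}\le U_\eps(x,y)-U_\eps(0,y)$. Letting $y$ range over the unit ball shows that $\nabla\phi^\eps$ is locally bounded, uniformly in $\eps$. So along some sequence $\eps\to0$, the functions $\phi^\eps$ converge locally uniformly to a limit $\phi$, which is again a potential. Add to $N$ the points where $\phi$ is not differentiable.

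Since $\tilde\rho$ is smooth, every selection $g$ of $\partial\phi$ is a generator for $\tilde\rho$. Definition~\ref{def:generator} gives
\[
\tilde S_g(x,y)=\ip{g(x)}{\tilde\psi(x-y)}-R_\phi(x,y),
\]
where, with $u=x-y$,
\begin{align*}
R_\phi(x,y)={}&\phi_0(x_0)-\phi_0(y_0)+\sum_{j\in J_1}\int_0^{u_j}\phi_j'(y_j+t)\,\tilde\rho_j''(t)\,\dd t\\
&+\sum_{j\in J_2}c_j\big(\ip{x_j}{\nabla\tilde\rho_j(u_j)}-\tilde\rho_j(u_j)\big).
\end{align*}
The function $R_\phi$ is continuous and does not depend on the selection. Along our sequence, $R_{\phi^\eps}\to R_\phi$ pointwise by dominated convergence, and $\nabla\phi^\eps\to\nabla\phi$ outside $N$. Therefore $U_\eps(y,y)$ has a limit $k(y)$, and
\begin{equation}\label{eq:form}
\tilde S(x,y)=\ip{g(x)}{\tilde\psi(x-y)}-R_\phi(x,y)+k(y)\qquad\text{for all }y
\end{equation}
whenever $x\notin N$, with $g(x)=\nabla\phi(x)$.

\medskip\noindent\textit{Step 4: the exceptional forecasts.}
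Let $x\in N$. Choose $x^n\to x$ outside $N$ so that the bounded sequences $\nabla\phi(x^n)$, $\lambda(x,x^n)$ and $-\lambda(x^n,x)$ converge, with limits $q$, $\mu$ and $\mu'$. By (\ref{eq:form}), $\tilde S(x^n,y)$ converges for every $y$. By (\ref{eq:multtilde}),
\[
\ip{\mu}{\tilde\psi(x-y)}\le\lim_n\tilde S(x^n,y)-\tilde S(x,y)\le\ip{\mu'}{\tilde\psi(x-y)}.
\]
This holds for all $y$, so $\mu=\mu'$. Thus (\ref{eq:form}) also holds at $x$ if we define $g(x)=q-\mu$.

Now (\ref{eq:form}) holds at every point, and in particular $k(y)=\tilde S(y,y)$. Since $\tilde\psi(0)=0$, inequality (\ref{eq:multtilde}) gives $\tilde S(x,y)\ge\tilde S(y,y)$. That is, $\ip{g(x)}{\tilde\psi(x-y)}\ge R_\phi(x,y)$. Because $D^2\tilde\rho(0)$ is the identity, as $y\to x$ we have
\[
\tilde\psi(x-y)=x-y+O(|x-y|^2),\qquad R_\phi(x,y)=\phi(x)-\phi(y)+O(|x-y|^2).
\]
So $\phi(y)\ge\phi(x)+\ip{g(x)}{y-x}-O(|x-y|^2)$. By convexity, $g(x)\in\partial\phi(x)$. We conclude that $\tilde S(x,y)=\tilde S_g(x,y)+k(y)$ everywhere.

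\medskip\noindent\textit{Step 5: return to the original loss.}
Write $h=x'-x$ and $\Delta g=g(x')-g(x)$, and suppose that $|h|\le1$. By (\ref{eq:multtilde}), and (\ref{eq:K}) for $\tilde S_g$,
\[
\ip{\lambda(x,x')-\Delta g}{\tilde\psi(u)}\le\ip{\Delta g}{\tilde\psi(u+h)-\tilde\psi(u)}\qquad\text{for all }u.
\]
Letting $u$ range over the unit ball gives $|\lambda(x,x')-\Delta g|\le C|h||\Delta g|$. Insert this into (\ref{eq:mult}), for both orders of $x$ and $x'$. For all $p\in\partial\rho(x-y)$ and $p'\in\partial\rho(x'-y)$, we obtain
\begin{equation}\label{eq:almostK}
\ip{\Delta g}{p}-C|h||\Delta g|\le S(x',y)-S(x,y)\le\ip{\Delta g}{p'}+C|h||\Delta g|,
\end{equation}
with a new constant $C$ that is uniform for $x-y$ in a bounded set.

We use this to verify condition (ii) of Definition~\ref{def:generator}, which is automatic if $d=1$. Let $j\in J_1$, and suppose that $\partial\rho_j(u_j)$ has length $\ell>0$ for some $u_j$. Let $f=\sum_{l\ne j}\rho_l$, regarded as a function of the other blocks. For large $L$, the function $f-L|\cdot|^2$ attains its maximum over the closed unit ball at an interior point $u^*$. Then $f$ is differentiable at $u^*$, and
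\[
0\le f(u^*+v)-f(u^*)-\ip{\nabla f(u^*)}{v}\le L|v|^2
\]
for small $v$. The subgradient inequality at $u^*+v$, tested on increments of length $|v|$, shows that each subgradient there is within $4L|v|$ of $\nabla f(u^*)$.

Let $u$ have $j$th block $u_j$ and remaining blocks $u^*$. Take nearby points $x$ and $x'$ with $x_j=x_j'$, and put $y=x-u$. In (\ref{eq:almostK}), choose $p_j$ and $p_j'$ at opposite ends of $\partial\rho_j(u_j)$, so that $(p_j'-p_j)\Delta g_j=-\ell|\Delta g_j|$. Comparing the outer terms gives $\ell|\Delta g_j|\le(4L+2C)|h||\Delta g|$. For small $h$ it follows that
\[
|\Delta g_j|\le C'|h|\sum_{l\ne j}|\Delta g_l|,
\]
where neither $C'$ nor the bound on $|h|$ depends on $x$. Each $g_l$ is locally bounded, and is continuous at $x$ whenever $\phi_l$ is differentiable at $x_l$. So on each hyperplane $\{x_j=\text{constant}\}$, the function $g_j$ is locally Lipschitz and has derivative zero at almost every point of the hyperplane. It is therefore constant there. Thus $g$ is a generator for $\rho$.

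\medskip\noindent\textit{Step 6: summing along segments.}
Fix any $y$, and put $B(x)=S(x,y)-S_g(x,y)$. By (\ref{eq:K}) and (\ref{eq:almostK}),
\begin{equation}\label{eq:B}
|B(x')-B(x)|\le\sum_{j=0}^m\ip{\Delta g_j}{p_j'-p_j}+C|h||\Delta g|
\end{equation}
for all choices of $p_j\in\partial\rho_j(x_j-y_j)$ and $p_j'\in\partial\rho_j(x_j'-y_j)$.

Call a segment $x(t)=x+tv$, $0\le t\le1$, \textit{good} if $v_j\ne0$ for all $j\in J_1$ and $x(t)\notin N$ for almost every $t$. Given a good segment and a small $\eps>0$, choose a partition of $[0,1]$ of mesh at most $\eps$. Refine it so that, for each $j\in J_1$, the image of each open cell under $t\mapsto x_j(t)-y_j$ has $(\nu_j^++\nu_j^-)$-measure at most $\eps$. This is possible because the measures are locally finite. Sum (\ref{eq:B}) over the cells. There are three kinds of term.
\begin{enumerate}
\item For $j\in J_1$, choose in each cell the one-sided derivatives taken from inside the cell. Then $|p_j'-p_j|\le\eps$. Since $g_j(x(t))$ is monotone, these terms sum to $O(\eps)$.
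\item For $j=0$ or $j\in J_2$, fix one subgradient $p_j(t)$ for each $t$. The term for a cell is the length of the cell times the increment of $\ip{g_0(x(t))}{v_0}$ or of $c_j\ip{v_j}{p_j(t)}$, respectively. These functions are nondecreasing in $t$, so the sum is again $O(\eps)$.
\item The function $g(x(t))$ is bounded and continuous almost everywhere, and hence Riemann integrable. So the sum of the terms $C|h||\Delta g|$ tends to $0$ with the mesh.
\end{enumerate}
Therefore $B$ takes the same value at both ends of a good segment.

By Fubini's theorem, for each $x$ the segment from $x$ to $z$ is good for almost every $z$. So we may choose $z$ for which the segments from $x$ and from $y$ are both good. Then $B(x)=B(z)=B(y)=0$. Since $x$ and $y$ were arbitrary, $S=S_g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixture}]
By Theorem~\ref{th:interval}, $S=S_g$, and by (\ref{eq:interior}) the function $g$ is unique up to a constant. The formula
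\[
g(x)-g(y)=M^-([y,x))+M^+((y,x]),\qquad y<x,
\]
gives a bijection between nondecreasing functions modulo constants and the pairs of measures in the statement. Indeed, $M^+$ must have mass $g(\theta)-g(\theta-)$ at each $\theta$, and $M^-+M^+$ must be the Lebesgue--Stieltjes measure of $g$. Under this bijection,
\[
\int_y^xf\,\dd g=\int_{[y,x)}f\,\dd M^-+\int_{(y,x]}f\,\dd M^+
\]
for continuous $f$ and $y<x$. Apply this with $f=\psi(\cdot-y)$, reversing the limits when $x<y$.
\end{proof}

\end{document}
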